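\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Optimal Prefix Codes Can Be Maintained in Subpolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to keep a binary prefix code exactly optimal while symbols are inserted and deleted and their weights change by arbitrary amounts.
Let $n$ be the number of symbols and $W$ a bound on the sum of their integer weights. Our algorithm is deterministic and takes $2^{O(\sqrt{\log W\log\log W})}$ worst-case time per update. It encodes or decodes a symbol in $O(\log W)$ time.
For polynomially bounded weights the update time is $n^{o(1)}$; the best earlier bound was $\tilde O(n^{3/4})$ amortized.
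We also give evidence that the exponent is nearly optimal: an update time of $2^{o(\sqrt{\log W})}$ would yield the $(\min,+)$ product of two $N\times N$ matrices in $N^{2+o(1)}$ time, even if the columns of the second matrix arrive online.
\end{abstract}

\section{Introduction}

Huffman coding is a component of many compression systems, and its construction has been studied for over seventy years \cite{mof}. The frequencies from which a code is built often change: documents join or leave a collection, or a source drifts. It is then natural to ask how much of the construction has to be repeated.

Given positive integer weights $w_1,\dots,w_n$, an \emph{optimal prefix code} has codeword lengths $l_1,\dots,l_n$ that minimize the \emph{cost} $\sum_i w_il_i$ subject to the Kraft inequality $\sum_i 2^{-l_i}\le 1$. In the \emph{fully dynamic} problem, an update inserts a symbol, deletes a symbol, or gives a symbol a new weight. After each update we must know the optimal cost and be able to encode and decode with an optimal code. The code has to be held implicitly, because inserting one heavy symbol can lengthen every codeword.

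Huffman's algorithm \cite{h} builds an optimal code in $O(n\log n)$ time, and in linear time if the weights are sorted \cite{vl}. Belal and Elmasry \cite{be} showed that most nodes of the Huffman tree need not be evaluated when the code has a small number $k$ of distinct lengths. Their algorithm takes $O(kn)$ time, and makes $O(9^k\log^{2k}n)$ comparisons on sorted weights. Barbay \cite{bar} gave another adaptive construction. One could try to rerun such a procedure on a sorted list after every update, but the comparison bound just quoted exceeds $n$ once $k$ reaches about $\log n/\log\log n$.

The adaptive algorithms of Faller \cite{fal}, Gallager \cite{g}, Knuth \cite{kn} and Vitter \cite{v} repair a Huffman tree quickly when a weight changes by one. Cormack and Horspool \cite{ch} allowed larger changes, without a sublinear bound in general. The first truly sublinear bounds for arbitrary updates are due to Seddighin and Seddighin \cite{ss}. For polynomially bounded weights they obtain $\tilde O(n^{3/4})$ amortized time per update, and $\tilde O(\sqrt n)$ if there are only insertions. For weights of unrestricted size they obtain $\tilde O(n^{0.9985})$.

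Here we give a deterministic algorithm whose worst-case update time is
\[
2^{O(\sqrt{\log W\log\log W})},
\]
where $W$ bounds the total weight (Theorem~\ref{t-codes}). This is $n^{o(1)}$ for polynomially bounded weights, and remains so as long as $\log W=o(\log^2 n/\log\log n)$. The same structure returns an optimal length-limited code for any limit named in a query. We complement the algorithm with a reduction from online $(\min,+)$ matrix multiplication (Theorem~\ref{t-lower}). Unless that problem has an almost quadratic algorithm, the update time cannot be $2^{o(\sqrt{\log W})}$. Under this assumption our exponent is optimal up to a factor $O(\sqrt{\log\log W})$, and no bound polynomial in $\log W$ is possible.

We work with the coin collector's formulation of Larmore and Hirschberg \cite{lh}. It is also the starting point of \cite{ss}, where a fast oracle for a fixed set of coins is rebuilt periodically. The convexity in our Lemma~\ref{l-monge} is of the kind used in \cite{lp,ss,ss2}. Two further ideas have well-known relatives: storing crossing points in the nodes of a search tree \cite{ovl}, and joining subproblems by a shortest path through a few boundary vertices \cite{fr}. What is new is that ranges of coins can be joined through very few such vertices (Lemma~\ref{l-join}), and that this permits a recursion which disposes of a whole block of levels at each step.

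We use a word RAM with $\Theta(\log W)$-bit words. The bound $W\ge2$ is known in advance, and symbols are named by integers in $\{1,\dots,W\}$. The \emph{rank} of a symbol is its position in increasing order of weight, ties being broken by name. We write $\lg$ for the binary logarithm.

Section 2 restates the problem in terms of coins and proves the properties that we need. Section 3 gives the basic method for joining ranges of coins. Section 4 turns it into a dynamic algorithm and analyzes its running time. Section 5 contains the reduction, and Section 6 some closing comments.

\section{The exclusion property for coins}

Fix an integer $L\ge2$. A \emph{coin} has a \emph{level} $j\in\{0,\dots,L-1\}$, a \emph{width} $2^j$, a \emph{value} and an \emph{identifier}. Values and identifiers are positive integers below $2^L$, and identifiers are distinct. The \emph{density} of a coin is its value divided by its width. Its \emph{key} is
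\[
\mbox{value}\cdot 2^{2L-j}+\mbox{identifier}.
\]
Keys are distinct positive integers below $2^{3L}$, and density is non-decreasing in the order of keys.

For a set $A$ of coins, $\wid(A)$ and $\val(A)$ denote its total width and value, and $A[i,j)$ denotes its coins of levels $i,\dots,j-1$. For an integer \emph{target} $T$, let
\[
F(C,T)=\min\{\val(A): A\subseteq C,\ \wid(A)\ge T\}.
\]
This is $0$ if $T\le0$ and $\infty$ if $T>\wid(C)$. The \emph{profile} of a set is the vector $(t_0,\dots,t_{L-1})$ that counts its coins by level. If an optimal set has this profile, then the set of the first $t_j$ coins of each level $j$, in key order, is optimal too.

The following reduction is essentially that of \cite{lh}.

\begin{lemma}\label{l-code}
Let $L=2\lceil\lg W\rceil+1$, and let $C$ contain, for every symbol $i$, one coin of value $w_i$ at each level. The optimal cost is $F(C,(n-1)2^L)$. If $(t_j)$ is the profile of an optimal set, an optimal code gives length $|\{j:t_j\ge\rho\}|$ to the symbol of rank $\rho$. With $C[L-\lambda,L)$ in place of $C$, the same holds for codes whose lengths are limited to $\lambda\le L$.
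\end{lemma}

\paragraph{Proof.}
The coin of symbol $i$ at level $j$ gets the identifier $(i-1)L+j+1\le WL<2^L$. Within a level, the order of keys is then the order of ranks.

In an optimal tree no node is heavier than the sibling of its parent, since exchanging the two would lower the cost. So weights at least double every two steps towards the root, and no length exceeds $2\lg W+1\le L$.

The $l$ widest coins of a symbol have total width $2^L(1-2^{-l})$. Hence a code with lengths at most $\lambda$ gives a subset of $C[L-\lambda,L)$ whose value is its cost and whose width is at least $(n-1)2^L$. Conversely, take any subset of at least that width, and let $l_i$ count its coins of symbol $i$. Its value is $\sum_i w_il_i$. Its width is at most $\sum_i2^L(1-2^{-l_i})$, so the $l_i$ satisfy the Kraft inequality.
\qed
\medskip

For instance, take the weights $1,2,3,4$ and only three levels, so that the target is $24$. The lengths $3,3,2,1$ correspond to coins of total width $7+7+6+4=24$ and total value $19$.

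All our exchanges of coins rest on a standard fact.

\begin{lemma}\label{l-div}
If $d$ is a multiple of the width of every coin of $A$, and $0\le d\le\wid(A)$, then some subset of $A$ has width exactly $d$.
\end{lemma}

\paragraph{Proof.}
Take coins from the widest to the narrowest until their width reaches $d$. Before each step, the missing amount is a positive multiple of the width of the next coin, so we never overshoot.
\qed
\medskip

Belal and Elmasry \cite{be} rely on the \emph{exclusion property}: no node of a Huffman tree is lighter than a node of a lower level. We need a counterpart for coins, which limits how far an optimal set can stray from a prefix of the key order. Let $A\subseteq C$ have $\wid(A)\ge T$, and call $e=\wid(A)-T$ its \emph{slack}. For a level $j$ and an integer $z$, define
\begin{align*}
X_j(z)&=e+\wid\{c\in C\setminus A:\ \mbox{level}(c)\le j,\ \mbox{key}(c)\le z\},\\
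Y_j(z)&=\wid\{c\in A:\ \mbox{level}(c)\le j,\ \mbox{key}(c)>z\}.
\end{align*}
Both quantities are non-decreasing in $j$. We call $A$ \emph{tidy} if it attains $F(C,T)$ and
\begin{equation}\label{e-tidy}
\min\{X_j(z),Y_j(z)\}<2^j\qquad\mbox{for all $j$ and $z$}.
\end{equation}

\begin{lemma}\label{l-tidy}
If $T\le\wid(C)$, a tidy set exists.
\end{lemma}

\paragraph{Proof.}
Among the optimal sets, let $A$ minimize the sum of width times key over its coins. Suppose that $X_j(z)$ and $Y_j(z)$ are both at least $2^j$. Represent the slack by $e$ dummy coins of width $1$ and value $0$. By Lemma~\ref{l-div} there is a set $X$ of width $2^j$ among the coins counted by $X_j(z)$, dummies included. There is also a set $Y$ of width $2^j$ among those counted by $Y_j(z)$.

Remove $Y$ from $A$ and add the real coins of $X$. The width drops by at most $e$, so the target is still met. Every added coin has a smaller key, and hence no larger density, than every removed coin. Moreover, the added width is at most the removed width. So the value does not increase and the sum of width times key decreases, a contradiction.
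\qed
\medskip

By (\ref{e-tidy}), a tidy set cannot skip a coin and contain a later coin of the same level. It therefore takes a prefix of each level.

The last property is a form of convexity. In Section 5 we shall also need it for
\[
E(C,T)=\min\{\val(A): A\subseteq C,\ \wid(A)=T\},
\]
where the values may be arbitrary integers.

\begin{lemma}\label{l-monge}
Let $d>0$ be a multiple of the width of every coin of $C$, and let $y\le y'$. Then
\[
F(C,y+d)+F(C,y')\le F(C,y)+F(C,y'+d).
\]
The same inequality holds for $E$.
\end{lemma}

\paragraph{Proof.}
We may assume that the right side is finite. Let $A$ and $A'$ attain its two terms. If $\wid(A'\setminus A)\ge d$, move a subset of $A'\setminus A$ of width $d$ from $A'$ to $A$. The new sets meet the targets $y+d$ and $y'$, and have the same total value as before. For $E$ this is the only case, since there $\wid(A')-\wid(A)\ge d$.

Otherwise, use $A\cup A'$ and $A\cap A'$. The first has width at least $y'+d\ge y+d$. The second has width more than $\wid(A')-d\ge y'$. Again the total value is unchanged.
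\qed

\section{The basic joining method}

Suppose that $C$ has its levels in $[i,j)$, where $i<j$, and is divided by key into consecutive parts $C_1,\dots,C_s$. That is, for every $p<s$ there is an integer $z_p$ such that $C_1\cup\dots\cup C_p$ consists of the coins of $C$ with keys at most $z_p$. We want to compute $F(C,T)$ by solving a few problems, each confined to one part. Trying every division of the target among the parts would be far too slow, so we divide the \emph{levels} among them instead.

\subsection{An illustrative example}

Write a coin as a pair (width, value), and let
\[
C_1=\{(1,1),(2,4),(4,12)\},\qquad C_2=\{(1,4),(2,10),(4,24)\}.
\]
For $T=4$ the optimal set is $\{(1,1),(2,4),(1,4)\}$, of value $9$.

At level $2$ this set skips a coin of $C_1$ and takes nothing from $C_2$. At levels $0$ and $1$ it takes all of $C_1$, and the only choice is made inside $C_2$. So the problem separates into one for $C_1[2,3)$ and one for $C_2[0,2)$, once we know the width $y$ that the two lower levels must supply.

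The number $y$ is congruent to $T$ modulo $4$. The exclusion property will also force it to differ by less than $4$ from $\wid(C_1[0,2))=3$. This leaves $y=0$ and $y=4$, which lead to the values $12$ and $9$. There would be at most two candidates however many coins the parts contained.

\subsection{The algorithm}

\begin{enumerate}
\item For $1\le p<s$ and $i<h<j$, compute $N_{p,h}=\wid((C_1\cup\dots\cup C_p)[i,h))$.

\item Create a source vertex $(j,T)$ and a sink vertex $(i,0)$. For $i<h<j$, create the vertex $(h,y)$ whenever
\[
y\equiv T\pmod{2^h}\quad\mbox{and}\quad|y-N_{p,h}|<2^h\ \mbox{ for some }p.
\]

\item For every two vertices $(h,y)$ and $(h',y')$ with $h'<h$, and every $p\le s$, create an edge from the first vertex to the second. With $P=(C_1\cup\dots\cup C_{p-1})[h',h)$, the length of this edge is
\[
\val(P)+F\bigl(C_p[h',h),\ y-y'-\wid(P)\bigr).
\]

\item Return the length of a shortest path from the source to the sink.
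\end{enumerate}

The graph is acyclic, and has $O(sL)$ vertices and $O(s^3L^2)$ edges. To build it we need the width and value of each level of each part, and one value of $F$ on a single part for each edge.

\subsection{Proof of correctness}

\begin{lemma}\label{l-join}
The algorithm returns $F(C,T)$.
\end{lemma}

\paragraph{Proof.}
Consider a path of finite length. For each of its edges, take $P$ together with a set that attains the $F$-term. These sets lie in disjoint ranges of levels. Their widths add up to at least the sum of the differences $y-y'$, which is $T$. Thus no path is shorter than $F(C,T)$.

For the converse, assume $T\le\wid(C)$ and let $A$ be tidy. Put $y_i=0$, and $y_h=T-\wid(A[h,j))$ for $i<h\le j$. Call $h$ a \emph{junction} if $(h,y_h)$ is a vertex. Both $i$ and $j$ are junctions. For $i<h<j$ we have $y_h\equiv T\pmod{2^h}$ and $y_h=\wid(A[i,h))-e$. The latter gives
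\[
y_h-N_{p,h}=Y_{h-1}(z_p)-X_{h-1}(z_p).
\]
So $h$ is a junction whenever, for some $p$, both $X_{h-1}(z_p)$ and $Y_{h-1}(z_p)$ are less than $2^h$.

Let $h'<h$ be consecutive junctions. We claim that there are no indices $q<q'$ such that $C_q[h',h)$ has a coin outside $A$ while $C_{q'}[h',h)$ has a coin in $A$. Suppose that there are, and write $X_a$ and $Y_a$ for $X_a(z_q)$ and $Y_a(z_q)$. Call a level \emph{short} if it has a coin outside $A$ with key at most $z_q$. Call it \emph{long} if it has a coin in $A$ with key above $z_q$. By (\ref{e-tidy}),
\[
\mbox{$a$ short}\ \Longrightarrow\ Y_a<2^a,\qquad\quad \mbox{$a$ long}\ \Longrightarrow\ X_a<2^a,
\]
and no level is of both kinds.

Both kinds occur in $[h',h)$. So that range contains levels $a<a'$ of opposite kinds, with no level of either kind between them. The levels in between contribute to neither sum, so $X_{a'-1}=X_a$ and $Y_{a'-1}=Y_a$. The kind of $a$ bounds one of these two numbers strictly by $2^a$. The kind of $a'$ bounds the other strictly by $2^{a'}$. Hence $a'$ is a junction. Since $h'<a'<h$, this is a contradiction, and the claim follows.

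Now let $p$ be the largest index for which $C_p[h',h)$ meets $A$, or $p=1$ if there is none. By the claim, $A[h',h)$ consists of the set $P$ of step 3 and a subset of $C_p[h',h)$. Its width is at least $y_h-y_{h'}$, with equality unless $h'=i$. So the edge from $(h,y_h)$ to $(h',y_{h'})$ with index $p$ has length at most $\val(A[h',h))$. Adding these edges over all consecutive junctions gives a path of length at most $\val(A)$.
\qed

\subsection{Discussion}

Lemma~\ref{l-join} suggests keeping the coins in a search tree, where an update touches only one path. By itself this is not enough. A node cannot afford to tabulate $F$ for all targets, and a recursion that applies the lemma at every depth of the tree branches too often. We need each application to make substantial progress. The next section arranges that each one removes a whole block of levels.

\section{The detailed method}

\subsection{Overview}

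Choose an integer $b$ with $1\le b\le L$, and put $B=2^b$. Group the levels into \emph{blocks} of $b$ consecutive levels, starting at level $0$. For a range $[i,j)$ of levels, let
\[
g=g(j)=b\lfloor (j-1)/b\rfloor .
\]
The \emph{top levels} of the range are those in $[\max\{i,g\},j)$.

For a given target, only $2B$ coins of each top level are in doubt. We can therefore cut the key range into a few tree nodes, so that in each node every top level is either sparse or already decided. The sparse top levels of a node can supply only $O(B^2)$ different widths, and the best of these is monotone in the target. The node stores the targets at which the best width changes. A lookup then settles the top levels, and only lower blocks are left for the recursion.

\subsection{The algorithm}

The coins are kept in a binary trie on their keys, of depth $3L$. A node $\sigma$ stands for a dyadic interval of keys, and $C_\sigma$ is the set of coins in that interval. Only nonempty nodes are stored. Each records the number and the total value of its coins at every level. These counters let us find, in $O(L^2)$ time, the coin of a given rank within a level, the rank of a given key, or the first key at which a given width is reached.

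Our main procedure is $solve(\sigma,i,j,T)$, which returns $F(C_\sigma[i,j),T)$. Every finite number that it computes is the value of a specific union of sets of coins. We carry the profile of that union along with the number, at an extra factor $O(L)$ in time and space, and do not mention it again.

\subsubsection{The tables}

A level is \emph{crowded} in $\sigma$ if $C_\sigma$ has more than $2B$ coins of that level. Given $\sigma$ and $0\le i<j\le L$, let $U$ be the set of coins of $C_\sigma$ whose levels are top levels of $[i,j)$ and are not crowded in $\sigma$. Let $D=C_\sigma[i,g)$, which is empty if $i\ge g$. The \emph{trimmed set} is
\[
R_\sigma(i,j)=U\cup D.
\]
All widths in $U$ are multiples of $2^g$, and $\wid(U)/2^g\le 2B(B-1)$. For $0\le r\le\wid(U)/2^g$, put
\[
\Phi(T,r)=F(U,r2^g)+F(D,T-r2^g).
\]
Then $F(R_\sigma(i,j),T)=\min_r\Phi(T,r)$. For $T\le\wid(R_\sigma(i,j))$ this minimum is finite, and we let $r(T)$ be the smallest $r$ that attains it.

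\begin{lemma}\label{l-mono}
The function $r(T)$ is non-decreasing.
\end{lemma}

\paragraph{Proof.}
Suppose that $T<T'$ but $r=r(T')<r'=r(T)$. Apply Lemma~\ref{l-monge} to $D$, with $d=(r'-r)2^g$, $y=T-r'2^g$ and $y'=T'-r'2^g$. Adding $F(U,r2^g)+F(U,r'2^g)$ to both sides gives
\[
\Phi(T,r)+\Phi(T',r')\le\Phi(T,r')+\Phi(T',r).
\]
The right side is the sum of the two finite minima. So $r$ also attains the minimum for $T$, contrary to the choice of $r'$.
\qed
\medskip

The \emph{table} of $(\sigma,i,j)$ holds, for each of the $O(B^2)$ values of $r$, the number $F(U,r2^g)$ and the least positive $T$ with $r(T)\ge r$, if there is one. We keep a table for every stored node and every range of levels. Its contents depend only on $C_\sigma$.

With the table we can evaluate $F(R_\sigma(i,j),T)$. The cases $T\le0$ and $T>\wid(R_\sigma(i,j))$ are trivial. Otherwise we find $r(T)$ by binary search and make the single call $solve(\sigma,i,g,T-r(T)2^g)$.

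\subsubsection{Finding the coins in doubt}

Let $C=C_\sigma[i,j)$ and $0<T\le\wid(C)$. Let $z$ be the least key such that the coins of $C$ with keys at most $z$ have width at least $T$. For each top level, take its last $B$ coins with keys at most $z$ and its first $B$ coins with keys above $z$, or as many as exist. The smallest interval of keys that contains these coins is the \emph{window} of the level. It contains at most $2B$ coins of that level. An empty level has no window.

\begin{lemma}\label{l-window}
A tidy set for $(C,T)$ contains every coin of a top level that precedes the window of its level, and none that follows it.
\end{lemma}

\paragraph{Proof.}
Write $X=X_{j-1}(z)$ and $Y=Y_{j-1}(z)$. The difference $X-Y$ equals the width of the coins with keys at most $z$, minus $T$. By the choice of $z$ it lies in $[0,2^{j-1})$. So (\ref{e-tidy}) gives $Y<2^{j-1}$, and then $X<2^j$.

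A coin of a top level has width at least $2^g\ge2^j/B$. Hence, at each top level, the set skips fewer than $B$ coins with keys at most $z$ and takes fewer than $B$ coins with keys above $z$. Since it takes a prefix of the level, the lemma follows.
\qed

\subsubsection{Evaluating a target}

The procedure $solve(\sigma,i,j,T)$ works as follows.

\begin{enumerate}
\item If $T\le0$, return $0$. If $T>\wid(C_\sigma[i,j))$, return $\infty$. This covers the case of an empty range of levels.

\item Find the windows of the top levels.

\item Partition the interval $\sigma$ into maximal dyadic intervals, each of which is contained in or disjoint from each window. Let $\sigma_1,\dots,\sigma_s$ be the nonempty ones, in key order.

\item Let $A_0$ be the set of coins that lie in some $\sigma_p$, belong to a top level crowded in $\sigma_p$, and precede the window of that level. Obtain its width and value from the counters.

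\item Apply the joining method to the parts $C_p=R_{\sigma_p}(i,j)$, with target $T-\wid(A_0)$. Return the result plus $\val(A_0)$.
\end{enumerate}

To see that this is correct, suppose that a top level is crowded in $\sigma_p$. Then $\sigma_p$ cannot lie inside the window of that level, so it lies entirely before or entirely after it. Thus $C_\sigma[i,j)$ consists of $A_0$, the parts $C_p$, and some coins that follow their windows. By Lemma~\ref{l-window}, a tidy set contains $A_0$ and none of these last coins. Consequently
\[
F(C_\sigma[i,j),T)=\val(A_0)+F\bigl(C_1\cup\dots\cup C_s,\ T-\wid(A_0)\bigr),
\]
and Lemma~\ref{l-join} applies.

Step 5 asks for values $F(C_p[h',h),T')$ with $i\le h'<h\le j$. We obtain each of them in one of two ways.
\begin{itemize}
\item If $h\le g$, then $C_p[h',h)=C_{\sigma_p}[h',h)$, and we call $solve(\sigma_p,h',h,T')$.
\item If $h>g$, then $g(h)=g$ and $C_p[h',h)=R_{\sigma_p}(h',h)$. We use the table of $(\sigma_p,h',h)$, followed by one call of the form $solve(\sigma_p,h',g,\cdot)$.
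\end{itemize}
In both cases the recursive call involves only levels below $g$. It follows by induction that $solve(\sigma,i,j,T)$ consults only tables $(\sigma',i',j')$ with $j'\le j$.

\subsubsection{Inserting or deleting a coin}

Only the $3L+1$ nodes on the path to the key of the coin change their sets $C_\sigma$. All other tables stay valid. We create or remove nodes on this path as needed and correct their counters. Then, for $j=1,\dots,L$ in this order, we rebuild the table of $(\sigma,i,j)$ for every stored node $\sigma$ on the path and every $i<j$.

To rebuild a table, we first compute all the numbers $F(U,r2^g)$ by the usual knapsack dynamic program. It has at most $2bB$ coins and $O(B^2)$ widths. For any given $T$, we can now find $r(T)$ by trying every $r$, with $O(B^2)$ calls $solve(\sigma,i,g,\cdot)$. These calls consult only tables with $j'\le g<j$, which are already up to date. By Lemma~\ref{l-mono}, the least $T$ with $r(T)\ge r$ can be found by binary search. As the total width is below $2^{2L}$, this takes $O(L)$ steps for each $r$.

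\subsubsection{Summary of the algorithm}

We choose $L$ and the coins as in Lemma~\ref{l-code}. A change of weight is a deletion followed by an insertion. To insert or delete a symbol we do the following.

\begin{enumerate}
\item Update two balanced search trees on the symbols: one by name, and one by weight and name that supports rank and select.
\item Insert or delete the $L$ coins of the symbol.
\item Call $solve(\mathit{root},0,L,(n-1)2^L)$ to obtain the optimal cost and a profile.
\item From the profile, list for each length the interval of ranks that receive it, and the first codeword of that length.
\end{enumerate}

In step 4 we use the canonical code \cite{sk}. The length $l_\rho$ given by Lemma~\ref{l-code} is non-increasing in the rank $\rho$. The symbol of rank $\rho$ receives the first $l_\rho$ binary digits of $\sum_{\rho'>\rho}2^{-l_{\rho'}}$. Codewords of equal length are then consecutive integers. So encoding or decoding a symbol takes one scan of the list of lengths and a constant number of tree operations, for $O(\log W)$ time in all.

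\subsection{Complexity analysis}

Let $Q(a)$ bound the time of a call to $solve$ with $\lceil j/b\rceil\le a$, so that $Q(0)=O(L)$. The windows create at most $2b$ cuts in the key range. Each cut falls inside at most $3L$ dyadic intervals, and these are the only intervals that step 3 splits. Hence $s\le6bL+1=O(L^2)$.

The joining method therefore makes $O(s^3L^2)=O(L^8)$ recursive calls. Each has upper limit at most $g$, and $g/b=\lceil j/b\rceil-1$. All remaining work, including the searches in the tables, is polynomial in $L$. Thus
\[
Q(a)\le O(L^8)\cdot Q(a-1)+L^{O(1)},
\]
and every call takes time at most
\[
Q=Q(\lceil L/b\rceil)=L^{O(L/b)}.
\]
Note that $B$ does not appear in this bound.

Inserting or deleting a coin rebuilds $O(L^3)$ tables, each with $O(B^4L)$ calls to $solve$. These calls rebuild nothing themselves, so the factor $B^4$ is paid only once. The time per coin is
\[
O(L^4B^4\cdot Q)=2^{O(b+(L/b)\log L)}.
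\]
Each coin accounts for $O(L)$ nodes, and each node occupies $O(L^3B^2)$ words. Taking $b=\lceil\sqrt{L\lg L}\,\rceil$ balances the two terms in the exponent and proves the following.

\begin{theorem}\label{t-coins}
A set $C$ of coins can be maintained deterministically so that each of the following takes $2^{O(\sqrt{L\log L})}$ worst-case time: inserting a coin, deleting a coin, and computing $F(C[i,j),T)$ with an optimal profile for given $i$, $j$ and $T$. The space is $2^{O(\sqrt{L\log L})}$ words per coin.
\end{theorem}

An update to a symbol costs $O(L)$ such operations, and $L=O(\log W)$. With Lemma~\ref{l-code} we obtain our main result.

\begin{theorem}\label{t-codes}
An optimal prefix code for positive integer weights of total at most $W$ can be maintained deterministically, under insertions, deletions and arbitrary changes of weight, in $2^{O(\sqrt{\log W\log\log W})}$ worst-case time per update. The optimal cost is available in constant time, and a symbol can be encoded or decoded in $O(\log W)$ time. For any feasible length limit, an optimal length-limited code can be obtained in the same form within the time of one update.
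\end{theorem}

\begin{corollary}
For at most $n$ symbols with weights polynomially bounded in $n$, the worst-case update time is $2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$, and the space is $n^{1+o(1)}$.
\end{corollary}

\section{The reduction from matrix multiplication}

Our algorithm trades work on tables against branching once per block. We now give evidence that such a trade is inherent in the problem.

In \emph{online $(\min,+)$ multiplication} we are given an $N\times N$ matrix $M$, and then vectors $u$ one at a time. All entries lie in $\{0,\dots,K\}$, where $K=N^{O(1)}$. For each vector we must output $\min_x(M[s,x]+u[x])$ for every row $s$ before seeing the next vector.

Let $\beta=2^\eta$ be the least power of two with $\beta\ge N+2$. By padding the matrix and the vectors with entries $K$, we may assume that the rows are $s=1,\dots,\beta-2$ and the columns are $x=0,\dots,\beta-1$. In this section coins have arbitrary integer values and need no keys, and targets must be met exactly.

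\subsection{Coins with many optimal sets}

We create coins in stages $a=0,\dots,\eta$. Those of stage $a$ have width $\beta^a$. Let $E_a(T)$ be the value of $E$ for the coins of stages $0,\dots,a$. For $0\le z<\beta/2^a$ and each row $s$, define
\[
T_a(z,s)=z\beta^{a+1}+s(1+\beta+\dots+\beta^a).
\]
This is increasing in the lexicographic order of $(z,s)$. For $a\ge1$, and with $m=z(\beta-2)+s$, we have
\begin{equation}\label{e-targets}
T_a(z,s)=T_{a-1}(2z,s)+m\beta^a=T_{a-1}(2z+1,s)+(m-1)\beta^a.
\end{equation}

Stage $0$ has $\beta^2$ coins, of which the $t$-th has value $(4K+1)t$. Stage $a\ge1$ has one coin for each pair $(z,s)$. This is its $m$-th coin, and its value is
\begin{equation}\label{e-values}
\gamma_m=E_{a-1}(T_{a-1}(2z+1,s))-E_{a-1}(T_{a-1}(2z,s)).
\end{equation}
The next lemma shows, inductively, that both terms are finite.

\begin{lemma}\label{l-ties}
Let $0\le x<\beta$ and $z=\lfloor x/2^a\rfloor$. For every row $s$, the number $E_a(T_a(z,s))$ is finite. It is attained by a set whose coins of stage $0$ are exactly the first $x\beta+s$.
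\end{lemma}

\paragraph{Proof.}
For $a=0$ this is clear. Let $a\ge1$. The two arguments in (\ref{e-values}) differ by $\beta^a$ and increase with $m$. So, by Lemma~\ref{l-monge}, the values $\gamma_m$ are non-decreasing in $m$. Therefore $E_a(T_a(z,s))$ is the minimum over $t$ of
\[
\psi(t)=\gamma_1+\dots+\gamma_t+E_{a-1}\bigl(T_a(z,s)-t\beta^a\bigr).
\]
By Lemma~\ref{l-monge} again, the integers at which $\psi$ is finite form an interval, on which $\psi$ is convex. By (\ref{e-targets}) and (\ref{e-values}), $\psi(m-1)$ and $\psi(m)$ are finite and equal. Hence both are minima.

The choice $t=m$ leaves the target $T_{a-1}(2z,s)$, and the choice $t=m-1$ leaves $T_{a-1}(2z+1,s)$. One of $2z$ and $2z+1$ equals $\lfloor x/2^{a-1}\rfloor$, so the induction hypothesis completes the proof.
\qed
\medskip

There are fewer than $2\beta^2$ coins. The identity $E_a(T_a(z,s))=\psi(m)$ lets us compute all their values, and all the numbers $E_a(T_a(z,s))$, with $O(\beta^2)$ arithmetic operations. The absolute value of a coin of stage $a\ge1$ is at most the sum of the absolute values in earlier stages. That sum thus grows by a factor at most $\beta^2+1$ per stage, and ends at $2^{O(\eta^2)}$. The total width is also $2^{O(\eta^2)}$.

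\subsection{Encoding the matrix and the vector}

Define $\pi(x\beta+s)=M[s,x]+u[x]$ for every column $x$ and row $s$. Put $\pi(t)=0$ for all other $t$ in $\{0,\dots,\beta^2\}$. Add $\pi(t)-\pi(t-1)$ to the value of the $t$-th coin of stage $0$, and leave the other stages as they are. Each added amount has absolute value at most $2K$, so the values of stage $0$ remain strictly increasing. The total value of its first $t$ coins rises by exactly $\pi(t)$.

Fix a row $s$ and the target $T_\eta(0,s)$. This target is congruent to $s$ modulo $\beta$. So every set that meets it has $x\beta+s$ coins of stage $0$, for some column $x$. By Lemma~\ref{l-ties}, every column occurred in some optimal set before the change. The new optimum is therefore
\begin{equation}\label{e-answer}
E_\eta(T_\eta(0,s))+\min_x\,(M[s,x]+u[x]),
\end{equation}
where the first term is the precomputed old optimum. Also, the number of coins of stage $0$ in any new optimal set reveals a minimizing $x$.

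The entry $u[x]$ affects only the coins numbered $x\beta+1$ and $x\beta+\beta-1$. A new vector thus changes at most $2\beta$ values.

\subsection{From coins to weights}

\begin{lemma}\label{l-embed}
Let $C$ be a nonempty set of coins of total width $\Omega$, with integer values whose absolute values sum to at most $\Gamma\ge1$. Suppose that $E(C,T)$ is finite. Put $\Lambda=16\Gamma$ and choose $H$ with $2^H\ge4\Omega$. Create the following symbols.
\begin{itemize}
\item For each coin of width $2^j$ and value $\gamma$, a symbol of weight $\Lambda2^j+\gamma$ and \emph{base length} $H-j-1$.
\item For each term $2^j$ in a representation of $2^H-2\Omega+T$ as a sum of powers of two, a \emph{filler} of weight $3\Lambda2^j/4$ and base length $H-j$.
\end{itemize}
In every optimal code, all symbols have their base lengths, except that the symbols of some set attaining $E(C,T)$ are longer by one. The optimal cost is $S+E(C,T)$, where $S$ is the sum of $wl+\Lambda2^{H-l}$ over the weights $w$ and base lengths $l$ of all symbols, minus $\Lambda2^H$.
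\end{lemma}

\paragraph{Proof.}
For a symbol of weight $w$, the function $\phi(l)=wl+\Lambda2^{H-l}$ is convex. Call $\phi(l)$ minus its value at the base length the \emph{excess} of the length $l$. An optimal code satisfies the Kraft inequality with equality. Any code that does so has cost $S$ plus the total excess of its lengths.

For the symbol of a coin, the lengths $H-j-2$, $H-j-1$, $H-j$ and $H-j+1$ have excesses
\[
\Lambda2^j-\gamma,\qquad 0,\qquad \gamma,\qquad \Lambda2^{j-1}+2\gamma .
\]
By convexity, every length other than the middle two has excess at least $\Lambda/2-2|\gamma|$. For a filler, both neighbors of the base length have excess $\Lambda2^j/4$. So every length other than its base length has excess at least $\Lambda/4$.

Call a vector of lengths \emph{regular} if all symbols have their base lengths, except that the symbols of some $A\subseteq C$ are longer by one. Its Kraft sum, multiplied by $2^H$, is
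\[
2\Omega-\wid(A)+(2^H-2\Omega+T).
\]
So the Kraft inequality is an equality exactly when $\wid(A)=T$. The total excess is then $\val(A)\le\Gamma$. Any vector that is not regular has total excess at least $\Lambda/4-2\Gamma=2\Gamma$. The lemma follows.
\qed
\medskip

Apply the lemma to our coins. We choose one $\Gamma=2^{O(\eta^2)}$ that is valid for all vectors $u$, take the least permitted $H$, and use the binary representation for the fillers. There are $O(N^2)$ symbols, and their total weight is always $2^{O(\log^2N)}$.

A new vector needs $O(N)$ changes of weight. Moving to another row changes only the target, and so needs $O(H)=O(\log^2N)$ insertions and deletions of fillers. We keep $S$ up to date as we go. One query for the optimal cost then yields an entry of the product, by (\ref{e-answer}).

Queries for codeword lengths serve equally well. The lengthened symbols of stage $0$ form a prefix of that stage, because its values are strictly increasing. A binary search with $O(\log N)$ queries finds their number, and hence a minimizing column.

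All numbers have $O(\log^2N)$ bits, so simulating the longer words costs a polylogarithmic factor. We have proved the following.

\begin{theorem}\label{t-lower}
Suppose that an algorithm, starting from an empty list and for total weight at most $W$, serves updates and queries in amortized time $t(W)$. The queries may ask for the optimal cost, or for lengths in an optimal code that stays fixed between updates. Then online $(\min,+)$ multiplication of an $N\times N$ matrix by $q$ vectors can be done in total time
\[
(N^2+qN)\cdot t(W)\cdot\log^{O(1)}N,\qquad\mbox{where } W=2^{\Theta(\log^2N)}.
\]
The list never holds more than $O(N^2)$ symbols.
\end{theorem}

\begin{corollary}\label{c-lower}
Unless online $(\min,+)$ multiplication by $N$ vectors can be done in $N^{2+o(1)}$ time, no algorithm maintains an optimal prefix code in amortized time $2^{o(\sqrt{\log W})}$ per operation. Under the same assumption, none achieves $n^{o(1)}$ for weights of $O(\log^2n)$ bits, with a sufficiently large constant in the $O$-term.
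\end{corollary}

The assumption is much weaker than the online matrix-vector conjecture of \cite{hkns}, which asks for almost cubic time even over the Boolean semiring. Here any exponent above $2$ suffices. In particular, an algorithm excluded by Corollary~\ref{c-lower} would compute all-pairs shortest paths with polynomially bounded weights in $N^{2+o(1)}$ time.

\section{Comments}

An exactly optimal prefix code can follow arbitrary changes of polynomially bounded weights at subpolynomial cost per change. As a function of the total weight, the update time is at most $2^{O(\sqrt{\log W\log\log W})}$ and, conditionally, not $2^{o(\sqrt{\log W})}$. The gap comes from the joining method, which makes $L^{O(1)}$ recursive calls per block, whereas the instances of Section 5 branch only two ways per stage. We do not know whether a constant number of calls suffices. The constants in our analysis are large, and we make no claim of practicality.

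The instances of Section 5 have weights that are quasi-polynomial in the number of symbols. They can be made polynomially bounded by increasing $H$ by one and representing the additional $2^H$ by that many fillers with $j=0$. The reduction then spends $2^{O(\log^2N)}$ operations on the matrix before the first vector arrives. So, for polynomially bounded weights, an update time of $2^{o(\sqrt{\log n})}$ is excluded only under a stronger assumption: that $N^{1+o(1)}$ time per vector remains impossible after this much preprocessing.

Finally, our algorithm gives nothing for weights with many more than $\log^2n$ bits. For weights of unrestricted size, the bound of \cite{ss} remains the best that we know. Corollary~\ref{c-lower} indicates that subpolynomial time should not be expected there, and the right exponent is open.

\begin{thebibliography}{99}

\bibitem{bar} J. Barbay. Optimal prefix free codes with partial sorting. arXiv:1602.00023, 2016.

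\bibitem{be} A. Belal and A. Elmasry. Optimal prefix codes with fewer distinct codeword lengths are faster to construct. arXiv:cs/0509015. Preliminary version in STACS 2006.

\bibitem{ch} G. V. Cormack and R. N. Horspool. Algorithms for adaptive Huffman codes. \emph{Information Processing Letters} 18(3):159--165, 1984.

\bibitem{fr} J. Fakcharoenphol and S. Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. \emph{Journal of Computer and System Sciences} 72(5):868--889, 2006.

\bibitem{fal} N. Faller. An adaptive system for data compression. In \emph{7th Asilomar Conference on Circuits, Systems, and Computers}, 593--597, 1973.

\bibitem{g} R. G. Gallager. Variations on a theme by Huffman. \emph{IEEE Transactions on Information Theory} 24(6):668--674, 1978.

\bibitem{hkns} M. Henzinger, S. Krinninger, D. Nanongkai and T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{STOC}, 2015. arXiv:1511.06773.

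\bibitem{h} D. A. Huffman. A method for the construction of minimum-redundancy codes. \emph{Proceedings of the IRE} 40(9):1098--1101, 1952.

\bibitem{kn} D. E. Knuth. Dynamic Huffman coding. \emph{Journal of Algorithms} 6(2):163--180, 1985.

\bibitem{lh} L. L. Larmore and D. S. Hirschberg. A fast algorithm for optimal length-limited Huffman codes. \emph{Journal of the ACM} 37(3):464--473, 1990.

\bibitem{lp} L. L. Larmore and T. M. Przytycka. Constructing Huffman trees in parallel. \emph{SIAM Journal on Computing} 24(6):1163--1169, 1995.

\bibitem{mof} A. Moffat. Huffman coding. \emph{ACM Computing Surveys} 52(4), 2019.

\bibitem{ovl} M. H. Overmars and J. van Leeuwen. Maintenance of configurations in the plane. \emph{Journal of Computer and System Sciences} 23(2):166--204, 1981.

\bibitem{sk} E. S. Schwartz and B. Kallick. Generating a canonical prefix encoding. \emph{Communications of the ACM} 7(3):166--169, 1964.

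\bibitem{ss} M. Seddighin and S. Seddighin. Fully dynamic Huffman coding in truly sublinear time. arXiv:2612.34503, 2026.

\bibitem{ss2} M. Seddighin and S. Seddighin. Massively parallel algorithms for Huffman coding. arXiv:2610.09157, 2026.

\bibitem{vl} J. van Leeuwen. On the construction of Huffman trees. In \emph{ICALP}, 382--410, 1976.

\bibitem{v} J. S. Vitter. Design and analysis of dynamic Huffman codes. \emph{Journal of the ACM} 34(4):825--845, 1987.

\end{thebibliography}

\end{document}
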